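# Root multiplicities in all degrees for rank two Nichols algebras of diagonal type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heckenberger and Zheng determined the multiplicities of the roots $m\alpha_1+2\alpha_2$ of a rank two Nichols algebra of diagonal type. In characteristic zero, we give an explicit recursion for the multiplicity of $m\alpha_1+n\alpha_2$ for all $m$ and $n$, for every braiding outside two explicit exceptional families. It follows from a homological identity, valid for all diagonal braidings of any rank, and a vanishing theorem. For $n=2$ it recovers the formula of Heckenberger and Zheng under their original hypothesis.

## 1. Introduction

Let $\Bbbk$ be a field of characteristic zero. Let $V$ have a finite basis $(x_i)$ with braiding $c(x_i\otimes x_j)=q_{ij}x_j\otimes x_i$, and let $\mathcal B$ be its Nichols algebra, graded by $\deg x_i=\alpha_i$. Let $\chi$ be the bicharacter with $\chi(\alpha_i,\alpha_j)=q_{ij}$. In rank two, write $(m,n)=m\alpha_1+n\alpha_2$ and
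$$q=q_{11},\quad r=q_{12}q_{21},\quad s=q_{22},\quad (m)_q^!=\prod_{i=1}^m(i)_q,\quad b_m=\prod_{i=0}^{m-1}(1-q^ir),$$
where $(i)_q=1+q+\dots+q^{i-1}$.

### Previous results

Roots and their multiplicities are defined through Kharchenko's PBW basis [K]. We use the conventions of [HZ1]. Multiplicities are known in all degrees for special classes, such as finite root systems, free algebras, and quantized Kac–Moody algebras at a generic parameter. For general braidings, the best results I know are these.

* Rosso [R] determined the roots $(m,1)$.
* Heckenberger and Zheng [HZ1, Theorem 4.16, Corollary 4.18] determined the relations and multiplicities in degrees $(m,2)$ when $(m)_q^!b_m\neq0$. The other multiplicities with $n=2$ follow by reflection. Zheng [Z] extended this to arbitrary fields.
* Heckenberger and Zheng [HZ2] characterized the free Nichols algebras of diagonal type in any rank. They also counted the relations in a degree below which there are no relations.

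The results below allow both arbitrary $n$ and arbitrarily many relations in lower degrees.

### Notation

Degrees are ordered componentwise, and $|\beta|$ is the sum of the coordinates of $\beta$. Put
$$H=\sum_\beta\dim\mathcal B_\beta\,y^\beta,\qquad E=H^{-1}=\sum_\beta e_\beta y^\beta,\qquad \log H=\sum_\beta\ell_\beta y^\beta .$$
Let $t_j(\beta)=\dim\operatorname{Tor}^{\mathcal B}_j(\Bbbk,\Bbbk)_\beta$. Then $e_\beta=\sum_j(-1)^jt_j(\beta)$, and $t_2(\beta)$ is the number of minimal defining relations of degree $\beta$.

The series $E$ determines the multiplicities. Let $o_\alpha$ be the order of $\chi(\alpha,\alpha)$. A root vector of degree $\alpha$ contributes to $H$ the factor $(1-y^{o_\alpha\alpha})/(1-y^\alpha)$ if $1<o_\alpha<\infty$, and $1/(1-y^\alpha)$ otherwise. Since $o_{o_\alpha\alpha}=1$, Möbius inversion gives
$$\operatorname{mult}(\beta)=a_\beta+\sum_{\substack{d\mid\beta,\ d\ge2\\ o_{\beta/d}=d}}a_{\beta/d},\qquad a_\beta=\sum_{d\mid\beta}\frac{\mu(d)}{d}\,\ell_{\beta/d}. \tag{1}$$

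For $\beta=\sum m_i\alpha_i$, put $\rho(\beta)=\prod q_{ii}^{m_i}$ and $\vartheta(\beta)=\chi(\beta,\beta)/\rho(\beta)$. Call $\beta$ **resonant** if $\vartheta(\beta)=1$. The degrees $0$ and $\alpha_i$ are resonant. In rank two,
$$\vartheta(m,n)=q^{m(m-1)}r^{mn}s^{n(n-1)}.$$

For resonant degrees $0\le\gamma<\beta$, define
$$z_{\gamma,\beta}(\nu)=\frac{\chi(\nu,\beta)\chi(\gamma,\nu)}{\rho(\nu)},\qquad
N(\gamma,\beta)=\sum_{d\nu=\beta-\gamma}\frac{\ell_\nu}{d}\sum_{\substack{1\le a\le d\\ \gcd(a,d)=1}}z_{\gamma,\beta}(\nu)^a .$$
Here $d$ runs over the positive divisors of $\beta-\gamma$. We have $z_{\gamma,\beta}(\nu)^d=\vartheta(\beta)/\vartheta(\gamma)=1$, so the inner sum is a Ramanujan sum and hence an integer.

Set $F_\beta=0$ if $\beta$ is not resonant. Otherwise set
$$F_\beta=-e_\beta-\sum_{\substack{0\le\gamma<\beta\\ \gamma\text{ resonant}}}e_\gamma N(\gamma,\beta). \tag{2}$$
The term $-e_\beta$ cancels against the occurrence of $e_\beta$ in $\ell_\beta$. Thus **$F_\beta$ is an explicit polynomial in the $e_\gamma$ with $\gamma<\beta$**. One may evaluate it by setting $e_\beta=0$ throughout (2).

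### New results

**Theorem 1.** *Let $V$ have rank two, and let $\beta=(m,n)$ with $m,n\ge1$. Assume one of the following.*

* (a) *$(m)_q^!b_m\ne0$ and $n\le2$.*
* (b) *$(m)_q^!\neq0$, and $q^ir^j\ne1$ for all $i\ge0$, $j\ge1$. Here $n$ and $s$ are arbitrary.*
* (c) *$q^i\ne s^j$ for all $i,j\ge0$ not both zero. Here $m$, $n$ and $r$ are arbitrary.*

*Then $t_j(\beta)=0$ for $j\ge3$, and*
$$t_2(\beta)=e_\beta=F_\beta .$$

Each hypothesis passes to smaller degrees. The values on the axes are known: $E(y_1,0)=(1-y_1)/(1-y_1^o)$ if $q$ has finite order $o>1$, and $E(y_1,0)=1-y_1$ otherwise, and similarly for $s$. So Theorem 1 and (1) compute the number of minimal relations, the dimension and the root multiplicity in degree $\beta$.

Case (a) is the setting of [HZ1]. Cases (b) and (c) remove the bound on $n$.

**Corollary 2.** *Theorems 1 and 3, with Rosso's result, determine the Hilbert series and all root multiplicities in rank two, except possibly in these cases:*

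* (E1) *$q,r,s$ are all roots of unity.*
* (E2) *$r$ is not a root of unity and, up to interchanging $q$ and $s$, we have $s^ir^j=1$ for some $i,j\ge1$, while $q$ either satisfies a relation of the same kind or is a root of unity different from $1$.*

The next two theorems hold in every rank, including at roots of unity.

**Theorem 3.** *For every diagonal braiding and every $\beta$ with $|\beta|\ge2$,*
$$\sum_{j\ge2}(-1)^j(j-1)\,t_j(\beta)=F_\beta .$$
*If $\beta$ is not resonant, then all $t_j(\beta)$ vanish.*

**Theorem 4.** *Let $|\beta|\ge2$. Suppose that, for each $i$ with $\alpha_i\le\beta$, the vector $\beta-\alpha_i$ is not a nonnegative real combination of the vectors $\gamma-\alpha_i$ with $\gamma$ resonant and $\alpha_i<\gamma<\beta$. Then $t_j(\beta)=0$ for $j\ge3$, and $t_2(\beta)=e_\beta=F_\beta$.*

The vanishing in nonresonant degrees is the familiar Casimir condition and is not claimed as new. We count relations, but do not write them down as [HZ1] does for $n=2$. We do not treat positive characteristic, and our results in (E1) and (E2) are partial.

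## 2. Tor and intersection cohomology

All the dimensions above can be computed over $\mathbb Q(q_{ij})$, which embeds in $\mathbb C$. We therefore assume $\Bbbk=\mathbb C$.

Let $\mathrm{Conf}_k\subset\mathbb C^k$ be the ordered configuration space. For $k\ge2$, let $Y_k$ be its quotient by the affine group of $\mathbb C$. This is a smooth affine variety of dimension $k-2$. A representation of the braid group $B_k$ is the same as an $\mathfrak S_k$-equivariant local system on $\mathrm{Conf}_k$. It descends to $Y_k$ when the full twist acts trivially.

Let $W=\bigoplus_{j\ge1}\operatorname{Tor}^{\mathcal B}_j(\mathbb C,\mathbb C)$, with $\operatorname{Tor}_j$ in cohomological degree $-j$. Give it the braiding
$$u\otimes u'\mapsto(-1)^{jj'}\chi(\gamma,\gamma')\,u'\otimes u\qquad(u\in\operatorname{Tor}_{j,\gamma},\ u'\in\operatorname{Tor}_{j',\gamma'}).$$
Choose a bihomogeneous basis of $W$, whose elements we call *letters*. We take the letters of homological degree $1$ to be the $x_i$.

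Fix $\beta$ with $M=|\beta|\ge2$. Let $\mathcal L$ be the local system given by $(V^{\otimes M})_\beta$, with braid generators acting by $-c$. Let $\mathcal P$ be the intermediate extension of $\mathcal L[M]$ to $\mathbb C^M$. Let $\overline{\mathcal P}$ be the invariant part of its direct image on $\operatorname{Sym}^M\mathbb C$, which is again an intermediate extension.

We use the theorem of Kapranov and Schechtman [KS, Theorems 3.3.1 and 3.3.3] in the following form.

* **(KS1)** The stalk of $\overline{\mathcal P}$ at $0$ is computed by the bar complex of $\mathcal B$. Thus $\mathcal H^{-j}(\overline{\mathcal P})_0\cong\operatorname{Tor}_{j,\beta}$.
* **(KS2)** These sheaves are factorizable. In particular, restrict $\mathcal H^*(\overline{\mathcal P})$ to the divisors with exactly $k$ distinct points, and push it forward along the finite covering that sends a divisor to its support. The result is the graded local system of the $B_k$-module $(W^{\otimes k})_\beta$.
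* **(KS3)** If the intermediate extension is replaced by the full direct image, (KS1) holds for the quantum shuffle algebra. So its Tor groups compute the cohomology of $B_M$ with coefficients in $\mathcal L$.

We also use the hard Lefschetz theorem for the intersection cohomology of a projective variety with coefficients in a semisimple complex local system [M].

Let $\Delta\subset\mathbb C^M$ be the small diagonal, and let $\pi:\mathbb C^M\setminus\Delta\to\mathbb P=\mathbb P^{M-2}$ be the quotient by the affine group. By (KS1) and the cone formula for intersection cohomology,
$$t_j(\beta)=\dim H^{-j}(\mathbb C^M\setminus\Delta,\mathcal P)^{\mathfrak S_M}\qquad(j\ge2). \tag{3}$$

The full twist acts on $\mathcal L$ by the scalar $\vartheta(\beta)$. This is therefore the monodromy of $\mathcal P$ along the fibres of $\pi$. If $\vartheta(\beta)\ne1$, then $R\pi_*\mathcal P=0$. This proves the last assertion of Theorem 3. In particular, **every letter has resonant degree**.

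From now on let $\beta$ be resonant. Then $\mathcal P=\pi^*\mathcal Q[2]$ away from $\Delta$, where $\mathcal Q$ is the intersection complex of a direct sum of rank one local systems. Put
$$h^i=\dim H^i(\mathbb P,\mathcal Q)^{\mathfrak S_M}.$$

**Lemma 5.** *We have $h^i=h^{-i}$, and $t_j(\beta)=h^{2-j}-h^{-j}$ for $j\ge2$. Consequently*
$$\sum_i(-1)^ih^i=\sum_{j\ge2}(-1)^j(j-1)t_j(\beta).$$

*Proof.* The hyperplane class is invariant, so hard Lefschetz holds on invariants. This gives the symmetry. Consider the Gysin sequence
$$H^{i-2}(\mathcal Q)\to H^i(\mathcal Q)\to H^i(\pi^*\mathcal Q)\to H^{i-1}(\mathcal Q)\to H^{i+1}(\mathcal Q).$$
For $i\le0$ its first and last maps are injective. Taking $i=2-j$ and using (3) gives the formula for $t_j(\beta)$. Thus $t_j(\beta)$ counts the Lefschetz strings starting in degree $2-j$, and each such string has length $j-1$. ∎

Let $\mathbf u=u_1\cdots u_k$ be a word of total degree $\beta$, with $k\ge2$ and letters of degrees $\gamma_1,\dots,\gamma_k$. The pure braid group acts on $\mathbb C\mathbf u$ by a character. For $S\subset[k]=\{1,\dots,k\}$, put $\gamma_S=\sum_{a\in S}\gamma_a$. Since every $\gamma_a$ is resonant, the full twist of the strands in $S$ acts by
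$$\prod_{\substack{a,b\in S\\a<b}}\chi(\gamma_a,\gamma_b)\chi(\gamma_b,\gamma_a)=\vartheta(\gamma_S). \tag{4}$$
Hence $\mathbf u$ defines a rank one local system $\mathcal L_{\mathbf u}$ on $Y_k$. The sum over all such words of length $k$ is a graded $\mathfrak S_k$-equivariant local system $\mathcal W_k$.

Stratify $\mathbb P$ by the number $k$ of distinct coordinates. By (KS2), the invariant compactly supported cohomology of the $k$-th stratum, with coefficients in $\mathcal H^*(\mathcal Q)$, is
$$H_c^*(Y_k,\mathcal W_k[-2])^{\mathfrak S_k}. \tag{5}$$
By the usual spectral sequences, the groups (5) together bound the $h^i$ from above and have total Euler characteristic $\sum(-1)^ih^i$.

**Lemma 6.** *Suppose that every word $\mathbf u$ of degree $\beta$ and length $k\ge2$ that contains some letter $x_i$ satisfies*
$$H^a(Y_k,\mathcal L_{\mathbf u}^\vee)^G=0\qquad(a<k-2)$$
*for some subgroup $G$ of its stabilizer in $\mathfrak S_k$. Then $t_j(\beta)=0$ for $j\ge3$.*

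*Proof.* The space (5) is a sum, over orbits of words, of the stabilizer invariants in $H_c^a(Y_k,\mathcal L_{\mathbf u})$. This term has degree $a+2-J$, where $J\ge k$ is the sum of the homological degrees of the letters.

If $\mathbf u$ contains some $x_i$, Poincaré duality and the hypothesis allow only $a\le k-2$. Otherwise $J\ge2k$, while $a\le2(k-2)$ for dimension reasons. In both cases $a+2-J\le0$. So $h^i=0$ for $i>0$, and Lemma 5 applies. ∎

## 3. Proof of Theorem 3

By Lemma 5, it suffices to show that the Euler characteristics of (5) add up to $F_\beta$. We average the Lefschetz formula over $g\in\mathfrak S_k$. The trace of $g$ is a sum over the components of its fixed locus. Each component contributes its Euler characteristic times the supertrace of $g$ on a fibre of $\mathcal W_k$.

**Fixed loci.** Normalize configurations to have barycentre $0$. If $g\ne1$ fixes a point of $Y_k$, it acts on that configuration as rotation by a primitive $d$-th root of unity $\zeta$, for some $d\ge2$. So $g$ consists of $j\ge1$ cycles of length $d$ and at most one fixed point, the *centre*.

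There are $k!/(d^jj!)$ such permutations. For given $g$ and $\zeta$, the fixed component is
$$\{(v_1,\dots,v_j)\in(\mathbb C^\times)^j: v_a^d\ne v_b^d\text{ for }a\ne b\}/\mathbb C^\times .$$
It is connected and has Euler characteristic $(-d)^{j-1}(j-1)!$. After division by $k!$, each triple $(d,\zeta,j)$, with or without a centre, therefore has weight
$$\frac{(-1)^{j-1}}{dj}. \tag{6}$$

The Euler characteristic of $Y_k$ is $(-1)^k(k-2)!$. So the identity has weight
$$\frac{(-1)^k}{k(k-1)}=\frac{(-1)^{k-1}}{k}+\frac{(-1)^{k-2}}{k-1}.$$
These are the weights (6) for $d=1$, without and with a centre. We may thus sum over all $d,j\ge1$ and both types. The only term to omit is $d=j=1$ without a centre, which would correspond to $k=1$.

**Supertraces.** By connectedness, we may compute at a regular $dj$-gon, with or without its centre. Let $\gamma$ be the degree of the central letter, and put $\gamma=0$ if there is no centre.

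Rotation by $2\pi/(dj)$ moves one outer letter past all the other outer letters and once around the centre. (These two cyclic braids also underlie the count in [HZ2].) If the moving letter has degree $\eta$, the resulting scalar, apart from the Koszul sign, is
$$\chi(\eta,\beta-\gamma-\eta)\chi(\eta,\gamma)\chi(\gamma,\eta)=z_{\gamma,\beta}(\eta).$$
Here we used $\chi(\eta,\eta)=\rho(\eta)$. This scalar is multiplicative in $\eta$.

Let $\zeta=e^{2\pi ia/d}$. A word contributes to the trace only if its outer letters consist of $d$ copies of one block of length $j$. This block has degree $\nu=(\beta-\gamma)/d$, and the scalar is $z_{\gamma,\beta}(\nu)^a$.

If the block has parity $\varepsilon$, the Koszul sign is $(-1)^{\varepsilon(d-1)}$. The outer letters also contribute $(-1)^{\varepsilon d}$ to the supertrace. The product of these signs is $(-1)^\varepsilon$.

The signed generating series of the letters is $E-1$. Hence the words with centre of degree $\gamma$ contribute
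$$e_\gamma\,z_{\gamma,\beta}(\nu)^a\,[y^\nu](E-1)^j .$$
This also holds for $\gamma=0$, since $e_0=1$.

**Summation.** Multiply by (6) and use
$$\sum_{j\ge1}\frac{(-1)^{j-1}}j(E-1)^j=-\log H.$$
Summing over $a$, $d$ and $\gamma$ gives $-\sum_\gamma e_\gamma N(\gamma,\beta)$. The term to be omitted is $e_\beta$. Subtracting it gives $F_\beta$. ∎

## 4. Vanishing, and proof of Theorem 4

Let $\iota:Y_k\to\overline Y=\overline M_{0,k+1}$ be the standard compactification. Its boundary $D$ has simple normal crossings. The components $D_S$ are indexed by the subsets $S\subset[k]$ with $2\le|S|<k$, and $D_S$ records the collision of the points in $S$. Components meet only when their index sets are nested or disjoint.

Given a rank one local system $\mathcal K$ on $Y_k$, call such a subset $S$ *trivial* if the monodromy around $D_S$ is $1$. For numbers $w_{ab}$ indexed by unordered pairs, write $w(S)=\sum_{\{a,b\}\subset S}w_{ab}$.

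The next lemma is a relative form of the nonresonance argument of Esnault–Schechtman–Viehweg [ESV] and Yuzvinsky [Y]. See [CDO, X] for related combinatorial criteria.

**Lemma 7.** *Let $w$ be real weights with $w([k])=0$ and $w(S)\ne0$ for every trivial $S$. Let $Z$ be the union of the $D_S$ with $S$ trivial and $w(S)<0$. Then the restriction map*
$$H^a(Y_k,\mathcal K)\to H^a(Z,R\iota_*\mathcal K)$$
*is injective for $a\neq k-2$.*

*Proof.* The case $k=2$ is clear. For $k\ge3$, perturb and rescale $w$, keeping $w([k])=0$ and the signs on trivial subsets. We may then assume that $w$ is integral and that $w(S)\ne0$ for every boundary component.

Write $\mathcal K$ as the sheaf of horizontal sections of $d+\omega$, where
$$\omega=\sum_{a<b}\eta_{ab}\,d\log(z_a-z_b),\qquad \eta([k])=0.$$
Replacing $\eta$ by $\eta-Tw$, with $T$ an integer, does not change $\mathcal K$. For large $T$, the real part of the residue along $D_S$ has the sign of $-w(S)$. Make this replacement, and let $D^-$ be the union of all $D_S$ with $w(S)<0$.

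Consider the complex $C=(\Omega^\bullet_{\overline Y}(\log D),d+\omega)$. Away from $D^-$ no residue is a positive integer, so $C$ computes $R\iota_*\mathcal K$ there by Deligne's comparison theorem [D].

At a point of $D^-$ the complex $C$ is acyclic. Indeed, in a suitable local frame the connection is $d+\sum r_i\,dv_i/v_i$ with $\operatorname{Re}r_1>0$. Contraction with $v_1\partial_{v_1}$ is then a null-homotopy of the invertible operator $v_1\partial_{v_1}+r_1$.

The complex $R\iota_*\mathcal K$ has zero stalks along every divisor with nontrivial monodromy. We therefore have an exact sequence
$$\mathbb H^a(\overline Y,C)\to H^a(Y_k,\mathcal K)\to H^a(Z,R\iota_*\mathcal K).$$

Since $Y_k$ is a hyperplane arrangement complement, the sheaves $\Omega^p(\log D)$ have no higher cohomology and their global sections are closed [ESV]. So $C$ has the same hypercohomology as the Koszul complex $(\Omega^\bullet(\log D),\omega\wedge)$.

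All residues are nonzero, so the section $\omega$ of $\Omega^1(\log D)$ has no zero on $D$. Its zero set is a complete subvariety of the affine variety $Y_k$, hence finite. The Koszul complex is thus exact except in degree $k-2$, where its cohomology has finite support. Therefore $\mathbb H^a(\overline Y,C)=0$ for $a\ne k-2$. ∎

**Proof of Theorem 4.** We may assume that $\beta$ is resonant. We check the hypothesis of Lemma 6 with $G=1$. After reordering, let $\mathbf u$ be a word with $u_1=x_i$.

By Farkas' lemma there is a linear functional $\phi$ with $\phi(\beta-\alpha_i)<0$ and $\phi(\gamma-\alpha_i)\ge0$ for all resonant $\gamma$ with $\alpha_i<\gamma<\beta$. Put $\epsilon=-\phi(\beta-\alpha_i)/\binom k2>0$, and define
$$w_{1b}=\phi(\gamma_b)+\epsilon,\qquad w_{ab}=\epsilon\qquad(a,b\neq1).$$
Then $w([k])=0$.

Let $S$ be trivial for $\mathcal L_{\mathbf u}^\vee$. If $1\notin S$, then clearly $w(S)>0$. If $1\in S$, then $\alpha_i<\gamma_S<\beta$, and $\gamma_S$ is resonant by (4). Hence
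$$w(S)=\phi(\gamma_S-\alpha_i)+\epsilon\tbinom{|S|}2>0 .$$
So $Z=\emptyset$ in Lemma 7. Lemma 6 gives $t_j(\beta)=0$ for $j\ge3$, and Theorem 3 gives the formula. ∎

## 5. Proofs of Theorem 1 and Corollary 2

By Theorem 3, it suffices to prove $t_j(\beta)=0$ for $j\ge3$ when $\beta$ is resonant.

Let $\Gamma$ be the group generated by $q,r,s$. For any homomorphism $\lambda:\Gamma\to\mathbb R$, a resonant degree $(m',n')$ satisfies
$$\lambda(q)m'(m'-1)+\lambda(r)m'n'+\lambda(s)n'(n'-1)=0. \tag{7}$$

Suppose $g,h\in\Gamma$ satisfy no relation $g^ih^j=1$ with $i,j\ge0$ not both zero. Then their images in $\Gamma\otimes\mathbb Q$ are nonzero and not negatively proportional. So some $\lambda$ is positive on both.

### Case (c)

Choose $\lambda$ with $\lambda(q)>0>\lambda(s)$. By (7), every resonant degree other than $0,\alpha_1,\alpha_2$ has both coordinates positive. For such a degree $\gamma=(m',n')$, put
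$$A_\gamma=\frac{m'-1}{n'},\qquad B_\gamma=\frac{n'-1}{m'}.$$
Equation (7) becomes
$$\lambda(q)A_\gamma+\lambda(r)=|\lambda(s)|B_\gamma.$$
Thus $A_\gamma-A_\beta$ and $B_\gamma-B_\beta$ have the same sign. We claim that this sign is negative when $\gamma<\beta$.

If $m,n\ge2$, the claim follows from
$$A_\gamma B_\gamma=\Bigl(1-\frac1{m'}\Bigr)\Bigl(1-\frac1{n'}\Bigr)<\Bigl(1-\frac1m\Bigr)\Bigl(1-\frac1n\Bigr)=A_\beta B_\beta .$$
If $m=1$, then $m'=1$ and $A_\gamma=A_\beta=0$. This forces $B_\gamma=B_\beta$ and $\gamma=\beta$, so there is no such $\gamma<\beta$. The case $n=1$ is symmetric.

Now $\gamma-\alpha_1=n'(A_\gamma,1)$ and $\gamma-\alpha_2=m'(1,B_\gamma)$. By the claim, the hypothesis of Theorem 4 holds for both values of $i$.

### Case (b), when $q$ is not a root of unity

Choose $\lambda$ with $\lambda(q),\lambda(r)>0$. Since $\beta$ is resonant and $m,n\ge1$, equation (7) forces $\lambda(s)<0$. The preceding argument applies.

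### Case (b), when $q$ is a root of unity

Choose $\lambda$ with $\lambda(r)=1$, and put $\kappa=-\lambda(s)$. By (7), a resonant degree has $n'=0$ or $m'=\kappa(n'-1)$. Applying this to $\beta$ gives $\kappa>0$.

Since $(m)_q^!\ne0$, the only letter of degree $(m',0)\le\beta$ is $x_1$. Every other letter of degree at most $\beta$ satisfies $\kappa n'-m'=\kappa$.

Let $\mathbf u$ be a word of degree $\beta$ with $p\ge1$ letters $x_1$ and $l$ other letters. Then $p=\kappa(l-1)$. Give weight $-2l$ to each pair of letters $x_1$, weight $p-1$ to each pair containing exactly one $x_1$, and weight $0$ to all other pairs. A subset $S$ with $p'$ letters $x_1$ and $l'$ others has
$$w(S)=p'\bigl((p-1)l'-l(p'-1)\bigr).$$
In particular $w([k])=0$.

Let $S$ be trivial for $\mathcal K=\mathcal L_{\mathbf u}^\vee$. If $l'=0$, then $w(S)<0$. If $l'>0$, then (4) gives $p'=\kappa(l'-1)$. As $2\le|S|<k$, we get $2\le l'<l$ and
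$$w(S)=p'(\kappa+1)(l-l')>0.$$

So the set $Z$ of Lemma 7 is the union of the $D_S$ for which $S$ is trivial and consists only of letters $x_1$. It is stable under the group $G=\mathfrak S_p$ permuting these letters. By Lemmas 6 and 7, it remains to show that
$$H^*(Z,R\iota_*\mathcal K)^G=0.$$

Use the Mayer–Vietoris spectral sequence for the components of $Z$. Consider a nonempty intersection $D'=D_{S_0}\cap\dots\cap D_{S_a}$, and choose $S$ minimal among the $S_i$. The group $\mathfrak S_S\subset G$ preserves each $S_i$. So it suffices to show that $H^*(D',R\iota_*\mathcal K)$ has no $\mathfrak S_S$-invariants.

This is the cohomology, with coefficients in $\mathcal K$, of the closed face over $D'$ in the real oriented blow-up of $\overline Y$ along $D$. Collapsing the cluster $S$ to one point exhibits that face as a fibre bundle, on which $\mathfrak S_S$ acts fibrewise. The fibre is the Fulton–MacPherson compactification of $\mathrm{Conf}_S$ modulo translations and positive dilations. It is equivariantly homotopy equivalent to $\mathrm{Conf}_S$.

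The invariant cohomology of a fibre is therefore the cohomology of $B_{|S|}$ with generators acting by $-q^{-1}$. By (KS3), this is computed by Tor in degree $|S|$ of the rank one shuffle algebra with parameter $q^{-1}$. Since $(m)_{q^{-1}}^!\ne0$, that algebra agrees with a polynomial ring in one variable in degrees at most $m$. As $2\le|S|\le m$, these Tor groups vanish. The Leray spectral sequence finishes this case.

### Case (a)

Put $u_0=x_2$ and $u_{i+1}=x_1u_i-q^iq_{12}u_ix_1$ in $T(V)$. Use the degree-lexicographic order with $x_1>x_2$. The product $u_{i_1}\cdots u_{i_l}x_1^a$ has leading word $x_1^{i_1}x_2\cdots x_1^{i_l}x_2x_1^a$. So these products form a basis of $T(V)$.

The defining ideal $I$ of $\mathcal B$ is stable under the skew derivation
$$\partial(x_i)=\delta_{i1},\qquad\partial(fg)=\chi(\alpha_1,\deg g)\partial(f)g+f\partial(g).$$
This derivation kills every $u_i$. Hence $\partial(fx_1^a)=(a)_qfx_1^{a-1}$ when $f$ is a polynomial in the $u_i$.

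Write a homogeneous element of $I$ of degree at most $\beta$ as $\sum f_ax_1^a$, with each $f_a$ such a polynomial. Since $(m)_q^!\ne0$, descending induction on $a$ gives $f_a\in I$ for all $a$. Thus, in this range, every leading word of $I$ that is minimal under taking subwords ends in $x_2$. It also contains $x_2$ at least twice, because $u_i\notin I$ for $i\le m$ by Rosso's lemma [R, Lemma 14].

By Anick's resolution [A], $t_j(\beta)$ is at most the number of Anick chains of degree $\beta$ in homological degree $j$. For $j\ge3$, such a chain has a minimal leading word as a proper prefix, and it ends with a minimal leading word. It would contain $x_2$ at least three times, contrary to $n\le2$. This completes the proof of Theorem 1. ∎

### Proof of Corollary 2

Assume that $q,r,s$ are not all roots of unity.

Suppose first that $r$ is a root of unity. By symmetry, assume that $s$ is not. If (c) holds, Theorem 1 applies in all degrees. If (c) fails, choose $\lambda$ with $\lambda(s)>0$. Then $\lambda(q)\ge0$, so (7) forces $n'\le1$. Hence $E$ has no terms with $n'\ge2$, and Rosso's result determines it.

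Suppose next that $r$ is not a root of unity. If $q$ and $s$ both are, then (7) forces $m'n'=0$, and $E$ is determined by the axes. Otherwise, note that (b) holds in all degrees unless $q$ is a root of unity different from $1$, or $q^ir^j=1$ for some $i,j\ge1$. The same is true with the two vertices interchanged. If both versions fail, we are in case (E2). ∎

## 6. Applications

### The formula of Heckenberger and Zheng

Assume $(m)_q^!b_m\ne0$, and put $\tau=q^{m(m-1)/2}r^ms$. The degree $\beta=(m,2)$ is resonant exactly when $\tau^2=1$. Assume this, and put $\Sigma=\sum_{j<m}e_{(j,2)}$. Write $[P]$ for $1$ or $0$ according as $P$ is true or false. With $e_\beta$ set to zero,
$$N(0,\beta)=\frac{m+1}2-\Sigma+\frac\tau2[m\text{ even}],\qquad N(\alpha_1,\beta)=\frac m2-\Sigma+\frac\tau2[m\text{ odd}],$$
$$N(\alpha_2,\beta)=1,\qquad N((j,2),\beta)=[q^{m+j-1}r^2=1].$$
Theorem 1(a) gives the following formula, which also holds for $m=0$:
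$$e_{(m,2)}=[q^{m(m-1)/2}(-r)^ms=-1]-\sum_{j<m}e_{(j,2)}[q^{m+j-1}r^2=1].$$

The left side is nonnegative. By induction, it equals $1$ if the first bracket is $1$ and the sum vanishes, and it equals $0$ otherwise. This is exactly the recursive definition of the set $\mathbb J$ in [HZ1]. Formula (1) now gives their Corollary 4.18.

### A root with $n=3$

Take $(q,r,s)=(v,v^2,-v^{-14})$, where $v$ is not a root of unity. Hypothesis (b) holds. The resonant degrees below $\beta=(7,3)$ are $0$, $\alpha_1$, $\alpha_2$ and $(4,2)$, and $e_{(4,2)}=1$.

With $e_\beta$ set to zero, the corresponding values of $N(\gamma,\beta)$ are $8,7,3,1$. So there is exactly $-8+7+3-1=1$ new relation in degree $(7,3)$, and (1) gives $\operatorname{mult}(7,3)=7$. This degree is not covered by [HZ1, Z], since $n=3$. It is not covered by [HZ2] either, because of the relation in degree $(4,2)$.

### Infinitely many relations

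**Proposition 8.** *Let $q$ not be a root of unity, and let $r=-1$ and $s=q^{-1}$. Then $\mathcal B$ has global dimension two and is not finitely presented. Its minimal relations lie in degrees $(n,n)$ with $n$ even.*

The recursion gives these first values.

| $n$ | 2 | 4 | 6 | 8 | 10 |
|---|---|---|---|---|---|
| $t_2(n,n)$ | 0 | 0 | 4 | 40 | 352 |

*Proof.* Hypothesis (c) holds, so $\operatorname{Tor}_j=0$ for $j\ge3$. The resonant degrees are $\alpha_1$, $\alpha_2$ and the $(n,n)$ with $n$ even. Hence $E=A(t)-y_1-y_2$, where $t=y_1y_2$ and
$$A=1+\sum_{n\ge2}t_2(n,n)t^n$$
is an even series. We must show that $A$ is not a polynomial.

Define $G\in1+t\mathbb Z[[t]]$ by $G+t/G=A$. Then $E=G(1-y_1/G)(1-y_2/G)$, so
$$\ell_{(n,n)}=-[t^n]\log G,\qquad\ell_{(n-1,n)}=\ell_{(n,n-1)}=[t^n](t/G).$$
For diagonal $\gamma$, all the numbers $z_{\gamma,\beta}(\nu)$ occurring in (2) equal $1$. Let $\varphi$ be Euler's function. Theorem 1 then says that
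$$\Phi(t)=A(t)\sum_{d\ge1}\frac{\varphi(d)}d\log G(t^d)-2G(t)$$
has no terms of positive even degree. That is, $\Phi(t)+\Phi(-t)=-4$.

Suppose that $A$ is a polynomial. Let $R>0$ be the radius of convergence of $G=(A+\sqrt{A^2-4t})/2$.

If $R\ge1$, then $G$ is bounded on the unit disc. Its coefficients are integers, so Parseval's identity makes it a polynomial. Then $G(A-G)=t$ forces $G=1$ and $A=1+t$, which is not even.

So $R<1$, and $G$ has a square root branch point $t_0$ with $|t_0|=R$. The point $-t_0$ is not a branch point, since $A(-t_0)^2+4t_0=8t_0\ne0$. The identity $G(A-G)=t$ shows that $G$ has no zeros. The part of $\Phi$ with $d\ge2$ is therefore holomorphic for $|t|<\sqrt R$.

The equation $\Phi(t)+\Phi(-t)=-4$ now shows that $A\log G-2G$ is holomorphic at $t_0$. Continuation around $t_0$ exchanges $G$ and $G^*=A-G$, which have the same nonzero value at $t_0$. So the nonconstant function $f=G/G^*$ satisfies
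$$\log f=\frac{2(f-1)}{f+1}$$
near $t_0$. This equation has only isolated solutions $f$, a contradiction. ∎
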